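# The upper-tail rate function of the chemical distance for all deviations in dimensions $d\ge3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** For supercritical bond percolation on $\mathbb Z^d$, $d\ge 3$, we prove that the upper tail of the chemical distance has an exponential rate at every level above the time constant, and we identify this rate. Dembin and Nakajima proved this for sufficiently small deviations. For larger deviations, the thin clusters attached to the two endpoints can share closed edges, and the problem was open. We show that such sharing never beats the best single cluster. The rate function is concave and grows linearly from its zero.

## 1. Introduction

Consider Bernoulli bond percolation on $\mathbb Z^d$ with $p_c<p<1$. The chemical distance $D(y,z)$ is the length of a shortest open path from $y$ to $z$, and is $\infty$ if there is none. There is a norm $\mu$, the time constant, such that $D(0,v)\sim\mu(v)$ for distant connected points [GM1]. We study
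$$\mathbb P\big(an<D(0,\lfloor nx\rfloor)<\infty\big),\qquad a>\mu(x).\tag{1}$$

### Previous results

Antal and Pisztora [AP] proved that (1) decays exponentially when $a$ is large. Garet and Marchand [GM2] extended this to every $a>\mu(x)$. They also showed that the *lower* tail has an exponential rate, by the FKG inequality. The event in (1) is not monotone, and that argument does not apply to it.

The best result on (1) is due to Dembin and Nakajima [DN]. Write $|\cdot|$ for the supremum norm, $S_t(o)=\{y:D(o,y)=t\}$, and $\theta=1/(6d)$. Their space-time cut-point event is
$$\mathcal A_{s,u}(n)=\big\{S_t(0)=\{b\}\text{ for some }t\ge sn\text{ and some }b\text{ with }|b-nu|\le n^{1-\theta}\big\}.$$

**Theorem A** ([DN, Theorem 1.1]). *Let $d\ge3$. The limit $I(s,u)=\lim_n-\frac1n\log\mathbb P(\mathcal A_{s,u}(n))$ exists, locally uniformly on $[0,\infty)\times\mathbb R^d$. The function $I$ is finite, convex and positively homogeneous.*

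Define
$$J(x,a)=\inf\{I(s,u):\ s\ge0,\ u\in\mathbb R^d,\ s+\mu(x-u)\ge a\}.$$
For $d\ge3$ and $x\ne0$, Dembin and Nakajima proved that (1) has rate $J(x,a)$ when $\mu(x)<a<(1+\xi_0)\mu(x)$, for some $\xi_0(x)>0$. They showed that a deviation is produced by two cut-points, one for each endpoint. The restriction on $a$ keeps the two corresponding balls apart. They point out that for larger $a$ the balls may share closed edges and so might be cheaper than a single ball, and they leave this regime open. The recent account in [V] likewise records only the small-deviation result.

### New results

**Theorem 1.** *Let $d\ge3$, $p_c<p<1$, $x\in\mathbb R^d$ and $a>\mu(x)$. For every sequence $v_n\in\mathbb Z^d\setminus\{0\}$ with $v_n/n\to x$,*
$$\lim_{n\to\infty}-\frac1n\log\mathbb P\big(an<D(0,v_n)<\infty\big)=J(x,a).$$

There is no upper restriction on $a$. The theorem also includes $x=0$, where the two balls start at the same macroscopic point.

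**Corollary 2.** *Let $\lambda=J(0,1)$. Then $\lambda>0$, and the following hold.*

1. *For every fixed $v\neq0$, $\ \mathbb P(t<D(0,v)<\infty)=e^{-\lambda t+o(t)}$ as $t\to\infty$.*
2. *On the cone $\{a>\mu(x)\}$, the function $J$ is jointly concave and strictly increasing in $a$, and*
$$\lambda\,(a-\mu(x))\le J(x,a)\le I(1,0)\,(a-\mu(x)).$$
3. *In the setting of Theorem 1, $\mathbb P(an<D(0,v_n)\le a'n)=e^{-nJ(x,a)+o(n)}$ for every $a'>a$.*

We do not treat $d=2$. There a macroscopic closed wall has only exponential cost, and different behaviour is expected [DN].

### Method

The starting point is Hou's treatment of slow branching random walks in a random environment [H]. Hou stops the process when the population first becomes large. After that time, many independent attempts turn a crude exponential estimate into a negligible one, so the whole cost is paid in an initial thin phase. Section 3 constructs such a stopping time for the intrinsic ball. Before this *escape time*, the ball can be pruned to a chain of very small pieces. The use of many alternative routes also appears in [CN, DN].

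Two further steps handle the interaction between the two chains.

* Section 4 shows that thin clusters can be joined at prescribed points, however tightly they are entangled, at a cost proportional to the distance between those points. This plays the role of the "drilling" of a single ball in [DN]. Cutting a finite cluster and translating one part is also central to [FH].
* Section 5 cuts two Lipschitz curves into mutually disjoint bundles, each of which can be rewired into one strand. A parity argument shows that enough displacement survives the rewiring.

## 2. Preliminaries

From now on $d\ge3$ and $n$ is large. Constants $c,C$ depend only on $d$ and $p$. Terms $O(\cdot)$ and $o(\cdot)$ may depend on parameters fixed before $n\to\infty$, but are uniform over configurations and graphs. We use the scales
$$N=\lceil\log^2n\rceil,\qquad h=\lceil n^{2\theta}\rceil,\qquad \rho=\lceil\sqrt n\rceil,\qquad R=\lceil n^{1-\theta}\rceil .$$

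Besides Theorem A, the FKG inequality and uniqueness of the infinite cluster, we use three standard estimates.

* **(P1)** $\mathbb P(t<D(0,y)<\infty)\le Ce^{-ct}$ for $t\ge C|y|$. See [AP] and [GM3, Section 2].
* **(P2)** For each $\varepsilon>0$, $\ \mathbb P\big(D(0,y)<\infty,\ |D(0,y)-\mu(y)|>\varepsilon\mu(y)\big)\le C_\varepsilon e^{-c_\varepsilon|y|}$. See [GM2, Theorem 1.2].
* **(P3)** The probability that the cluster of $0$ is finite and leaves $[-r,r]^d$ is at most $Ce^{-cr}$. So is the probability that the infinite cluster misses $[-r,r]^d$. See [GM2, Section 2.2] for the original sources.

Since $I$ is nondecreasing in $s$, the function $I(\max(s,0),u)$ is finite, convex and homogeneous on $\mathbb R^{d+1}$. Hence $I$ is subadditive and Lipschitz, and
$$J(x,a)\le J(x,a-\varepsilon)+C\varepsilon\qquad(\varepsilon>0).\tag{2}$$

**Lemma 3.** *Suppose every configuration in $E$ can be turned into one in $E'$ by closing $O(n/N)$ edges of $[-n^2,n^2]^d$. Then $\mathbb P(E)\le e^{o(n)}\mathbb P(E')$.*

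*Proof.* There are $e^{O(n\log n/N)}=e^{o(n)}$ choices for the set $F$ of edges. For fixed $F$, the probability that closing $F$ produces a configuration in $E'$ is at most $(1-p)^{-\#F}\mathbb P(E')$. ∎

## 3. The escape time

Fix $K,M\ge1$ and $\eta\in(0,1)$. Put $\kappa=1+2\max_{|z|\le1}\mu(z)$, and fix an integer $\Lambda>5\kappa M/\eta$.

A vertex is *long* if an open path joins it to a vertex at distance $N$. For a site $i\in\mathbb Z^d$, let $Q_i=Ni+[0,N)^d$. Call $i$ *good* if $Q_i$ contains a long vertex and
$$D(y,z)\le\mu(y-z)+N\quad\text{for all long }y\in Q_i\text{ and long }z\text{ with }|y-z|\le2\Lambda N.$$
Otherwise $i$ is *bad*. In particular, long vertices in equal or adjacent good boxes satisfy $D(y,z)\le\kappa N$.

Goodness has a range of dependence bounded uniformly in $n$. A site is bad with probability at most $e^{-c_\Lambda N}$. Indeed, by (P3), outside an event of this order, $Q_i$ meets the infinite cluster and all nearby long vertices belong to that cluster. One then applies (P1) to pairs with $|y-z|\le N/C$ and (P2) to the other pairs.

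Any $m$ sites contain at least $c'_\Lambda m$ independent ones. So the probability that $[-n,n]^d$ contains $m$ bad sites is at most $\big((2n+1)^de^{-c_\Lambda N}\big)^{c'_\Lambda m}$. Hence, for a large constant $M_1$, the event
$$\mathcal G=\{[-n,n]^d\text{ contains at most }M_1n/N\text{ bad sites}\}$$
satisfies $\mathbb P(\mathcal G^c)\le e^{-Kn}$. All sites used below have norm $O(n/N)$, so they lie in this cube.

For good $i$, let $\mathcal B(i,r)$ be the set of sites reached from $i$ by a nearest-neighbour path of good sites of length at most $r$. By the isoperimetric inequality, every finite $A\subset\mathbb Z^d$ has at least $c_1(\#A)^{1-1/d}$ outer neighbours. Choose $c_0=c_0(d)>0$ so small that every $\ell^1$-ball of radius $r$ has at least $c_0r^d$ sites, and
$$2^{1-d}c_1c_0^{1-1/d}\ge(d+1)c_0.\tag{3}$$
Call a good site $i$, and its box, *free* if $\#\mathcal B(i,\rho)\ge c_0\rho^d$. The *escape time* from a vertex $o$ is
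$$\tau_o=\inf\{D(o,y):y\text{ lies in a free box}\}\in[0,\infty].$$

**Lemma 4 (after escape).** *On $\mathcal G$, let $y,z\in[-2Mn,2Mn]^d$ be long vertices in free boxes. Then $D(y,z)\le\mu(y-z)+\eta n$. Moreover, the cluster of $y$ leaves $[-2Mn,2Mn]^d$.*

*Proof.* Let $y\in Q_i$, $z\in Q_j$, $\Delta=j-i$ and $m=\lceil|\Delta|/\Lambda\rceil$. Choose $X\in\mathcal B(i,\rho)$ and $Y\in\mathcal B(j,\rho)$ independently and uniformly. Consider first the sites $X+\lfloor k\Delta/m\rfloor$, $0\le k\le m$ (only $X$ if $\Delta=0$). Follow them by the lattice path from $X+\Delta$ to $Y$ that corrects the coordinates one after another.

Fix a site $q$. It can equal $X+\lfloor k\Delta/m\rfloor$ for at most $C\rho$ values of $k$, because $|\Delta|/m\ge1$. For each such $k$ this has probability at most $1/(c_0\rho^d)$. For $q$ to lie on a given leg of the final path, $d-1$ coordinates of the pair $(X,Y)$ must take prescribed values. This has probability at most $C\rho^{1-d}$.

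The expected number of bad sites used is therefore $O(\rho^{1-d}n/N)=o(1)$, since $d\ge3$. Fix $X,Y$ for which no bad site is used, and add good paths of length at most $\rho$ from $i$ to $X$ and from $Y$ to $j$. Joining long vertices of successive boxes gives
$$D(y,z)\le\mu(N\Delta)+\kappa Nm+O(N\rho)\le\mu(y-z)+4\kappa Mn/\Lambda+o(n).$$
This proves the first claim. For the second, use only the first part of the construction, with $\Delta=\lceil5Mn/N\rceil e_1$. ∎

A *chain* is a finite connected subgraph $G$ of $\mathbb Z^d$ together with a geodesic $\gamma$ of $G$, of length at most $Mn$, with the following property: deleting those edges of $\gamma$ that are bridges of $G$ leaves components with at most $n^{\theta/4}$ vertices each. A chain has at most $n^{1+\theta/2}$ vertices.

**Lemma 5 (before escape).** *On $\mathcal G$, let $|o|\le Mn$, and suppose the cluster of $o$ has more than $(2N+1)^d$ vertices. Let $\gamma$ be a geodesic from $o$ of length $t^*\le\min(\tau_o,Mn)$, and let $B=\{y:D(o,y)\le t^*\}$. By closing $O(n/N)$ edges touching $B$, one can turn the cluster of $o$ into a chain with geodesic $\gamma$ and with all vertices in $B$.*

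*Proof.* Every vertex of the cluster is long. Write $S_t=S_t(o)$ and $T(i)=\min_{y\in Q_i}D(o,y)$. If $i,j$ are adjacent good sites and $T(i)<\infty$, then $|T(i)-T(j)|\le\kappa N$.

*Step 1: most spheres are small.* Call $i$ *remote* if all sites within distance $N$ of $i$ are good. Let $i$ be remote with $T(i)<t^*$. Then $i$ is not free, so there is a least $r=r_i\le\rho$ with $\#\mathcal B(i,r)<c_0r^d$. Remoteness gives $r_i>N$.

The set $A_i=\mathcal B(i,r-1)$ has at least $c_0(r-1)^d$ sites. It has fewer than $c_0r^d-c_0(r-1)^d\le dc_0r^{d-1}$ good outer neighbours. By (3), it has at least $c_0r^{d-1}$ bad outer neighbours.

The interval $U_i=[T(i)-\kappa Nr_i,\,T(i)+\kappa Nr_i]$ contains $T(j)$ for every $j\in A_i$. It also contains every $t$ for which $S_t$ meets $Q_i$. Select a disjoint subfamily of the intervals $U_i$ whose threefold enlargements cover all of them. The corresponding sets $A_i$ are disjoint, and a bad site neighbours at most $2d$ of them. Summing over the selected family,
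$$\sum Nr_i\le\sum r_i^{d-1}=O(n/N).$$
Thus $S_t$ meets a remote box for only $O(n/N)$ times $t<t^*$.

The non-remote boxes meeting $B$ contain $O(nN^{2d-1})$ vertices in total. Consequently $\#S_t\le N^{2d}$ for all but $O(n/N)$ times $t<t^*$.

*Step 2: pruning.* Call an integer $t$ *thin* if $0\le t<t^*$ and $\#S_t\le N^{2d}$. Let $L=N^{2d+1}$. By averaging, some residue class modulo $L$ contains only $O(n/(NL))$ non-thin integers of $[-L,t^*+L]$. A *block* is an open interval $(t,t+L)$ whose endpoints are thin and belong to this class.

Close every edge not in $\gamma$ that touches either

* a sphere $S_t$ with $t$ thin and in the class, or
* a vertex $\gamma(t')$ with $t'$ in no block.

The number of these edges is $O(N^{2d}n/L+n/N)=O(n/N)$.

In the new configuration, consider an open path that starts at $\gamma(t')$ and uses no edge of $\gamma$. It is trivial unless $t'$ lies in a block $(t,t+L)$. In that case it cannot reach $S_t\cup S_{t+L}$, so it stays in the original annulus $\{t<D(o,\cdot)<t+L\}$. This annulus has at most $N^{2d}(2L+1)^d\le n^{\theta/4}$ vertices.

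The annuli are disjoint subsets of $B$, and each meets $\gamma$ in a subpath. So every edge of $\gamma$ not inside an annulus is a bridge of the new cluster. ∎

## 4. Joining thin clusters

For a finite subgraph $G=(V,E)$ of $\mathbb Z^d$, let $\partial G$ be the set of edges outside $E$ that touch $V$. Its *weight*
$$w(G)=p^{\#E}(1-p)^{\#\partial G}$$
is the probability that every component of $G$ is an open cluster. If $\operatorname{adj}(V)$ is the number of lattice edges with both ends in $V$, then
$$\#\partial G=2d\,\#V-\operatorname{adj}(V)-\#E.\tag{4}$$
Adding a path of $m$ edges to $G$ multiplies its weight by at least $e^{-Cm}$.

The next lemma makes two prescribed places in $G$ accessible from a network of unused vertices.

**Lemma 6.** *Let $G$ have at most $n^{1+\theta}$ vertices, all of norm at most $n^{1+\theta}$. Let $b_1,b_2$ be vertices whose components have at least $R$ vertices. Then there are a subgraph $G'$ of $\mathbb Z^d$, vertices $\pi_1,\pi_2$ of $G'$, and a set $\mathcal P\subset\mathbb Z^d\setminus V(G')$ with the following properties.*

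1. *$G'$ is a subdivision of $G$ with $O(R)$ extra vertices. Each vertex of $G$ has moved by $O(R)$, and $w(G')\ge e^{-O(R)}w(G)$.*
2. *The vertex $\pi_j$ subdivides an edge whose ends are within graph distance $R$ of $b_j$ in $G$. It has a lattice neighbour in $\mathcal P$, and $|\pi_j-b_j|=O(R)$.*
3. *Every vertex of $\mathbb Z^d$ is within distance $Ch$ of $\mathcal P$. Any $y,z\in\mathcal P$ are joined in $\mathcal P$ by a path of length at most $C(|y-z|+h)$.*
4. *There is a label, taking at most $n^C$ values, which determines $\mathcal P,\pi_1,\pi_2$, and which together with $G'$ determines $G$.*

*Proof.* *Choosing walls.* A *wall* is a hyperplane $\{x_i=k+\frac12\}$ with $k\in\mathbb Z$. Its *load* is the number of lattice edges that cross it and have both ends in $V(G)$. The loads of parallel walls sum to at most $n^{1+\theta}$. So for some residue $\sigma$, the walls with $k\equiv\sigma\pmod h$, in all directions, have total load at most $dR$. Call these walls *periodic*.

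A connected subgraph with $R$ vertices containing $b_j$ crosses at least $R^{1/d}-1$ parallel walls. At least two of these have load at most $Cn^{1+\theta}R^{-1/d}\le Cn^{1-4\theta}$. We can therefore choose edges $f_1,f_2$ of $G$, with $f_j$ within graph distance $R$ of $b_j$, that cross two distinct walls of load at most $Cn^{1-4\theta}$. Call these two walls *wide*. The label is $(\sigma,f_1,f_2)$.

*Stretching.* Insert $2h+3$ new lattice layers at each wide wall, and one new layer at each other periodic wall. Formally, apply to the $i$-th coordinate the increasing map $\phi_i:\mathbb Z\to\mathbb Z$, with $\phi_i(0)=0$, that skips this many integers at each such wall. Replace each edge by the straight segment between the images of its ends. Vertices move by $O(n^{1+\theta}/h+h)=O(R)$.

A value of the $i$-th coordinate is *old* if it lies in $\phi_i(\mathbb Z)$. The smallest value in each skipped interval is *special*, and the other skipped values are *deep*. Consecutive special values differ by at most $Ch$. At this stage, each vertex of the graph has at most one coordinate that is not old.

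*Clearing a passage.* Let $\pi_j$ be the midpoint of the stretched edge $f_j$. Perform the following operation for $j=1,2$. Translate and permute coordinates so that $\pi_j=0$ and $f_j$ has direction $e_1$. The inserted layers are then $|x_1|\le h+1$. Let $r,r'\le h$ be the least positive non-old values of the second and third coordinates. Both are special.

Consider each stretched edge that crosses these layers and has second coordinate $k\in\{1,\dots,r-1\}$. Push its middle part one step in direction $e_2$, so that it occupies
$$x_2=k\ \text{ for }|x_1|\ge k,\qquad x_2=k+1\ \text{ for }|x_1|\le k.$$
Its remaining coordinates are unchanged. The paths crossing these layers remain disjoint. Indeed, in the layer $x_2=k+1$, the paths coming from $k$ use $|x_1|\le k$ and those coming from $k+1$ use $|x_1|\ge k+1$. No such path originally had $x_2=r$.

Every newly used vertex has $x_1$ deep, $x_2$ old or special, and all other coordinates old. So after both operations, a vertex with a deep coordinate belongs to a stretched edge crossing the corresponding wide wall, and has no other deep coordinate. In particular there are no other collisions. Also, no vertex has two special coordinates. Let $G'$ be the resulting graph.

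In the coordinates centred at $\pi_j$, every vertex of $G'$ with $x_1=0$ has $x_2\ne1$ and $x_3$ old. Hence the two straight segments
$$e_2\ \longrightarrow\ e_2+r'e_3\ \longrightarrow\ re_2+r'e_3$$
avoid $G'$. They start next to $\pi_j$ and end at a point with two special coordinates.

*The network.* Let $\mathcal P$ consist of these two passages and all points with at least two special coordinates. From a point of the latter kind, one reaches a point with all coordinates special in at most $Ch$ steps inside $\mathcal P$. Between two points with all coordinates special, one can correct one coordinate at a time, because the other $d-1\ge2$ coordinates stay special. This proves properties 2 and 3. Given the label, every operation can be undone, which proves property 4.

Finally, we have added $O(R+hn^{1-4\theta})=O(R)$ vertices and edges. Adjacent vertices of $G$ have been separated only across the chosen walls, so $\operatorname{adj}$ has decreased by at most $O(R)$. Formula (4) now gives property 1. ∎

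An *arc* is a 1-Lipschitz map from a compact interval of positive length, its *duration*, to $\mathbb R^d$. A *route* $\Psi$ is a finite sequence of arcs. We use the following notation:

* $s(\Psi)$ is the total duration;
* $u(\Psi)$ is the last point of the last arc minus the first point of the first arc;
* $\operatorname{gap}(\Psi)$ is the sum of the distances from the end of each arc to the start of the next;
* the *trace* of $\Psi$ is the union of the images of its arcs.

Let $E_{n,\delta}(\Psi)$ be the event that there are distinct open clusters, one for each arc, as follows. Each has at most $n^{1+\theta/2}$ vertices and lies within distance $\delta n$ of $n\cdot\operatorname{trace}(\Psi)$. The cluster for an arc from $y$ to $z$ of duration $s$ contains vertices $y',z'$ with
$$|y'-ny|\le\delta n,\qquad|z'-nz|\le\delta n,\qquad D(y',z')\ge(s-\delta)n.$$
This event depends only on the edges touching the $\delta n$-neighbourhood of $n\cdot\operatorname{trace}(\Psi)$. The clusters may share any number of closed edges.

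**Proposition 7.** *For every route $\Psi$,*
$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}\frac1n\log\mathbb P(E_{n,\delta}(\Psi))\le-I(s(\Psi),u(\Psi))+C\operatorname{gap}(\Psi).$$

*Proof.* Let $\Psi$ have $k$ arcs, write $s=s(\Psi)$ and $u=u(\Psi)$, and take $\delta$ small. The probability is at most $\sum w(G)$, where $G$ ranges over graphs with $k$ components and marked vertices as above.

Apply Lemma 6 to the final mark $b_1$ of the first component and the initial mark $b_2$ of the second. Join $\pi_1$ to $\pi_2$ by a shortest path through $\mathcal P$, chosen by a fixed rule. Its length is at most $C|b_1-b_2|+O(R)$. This path is the only connection between the two components, and subdivision does not decrease graph distances. So the graph distance between their two remaining marks is at least the sum of the two original distances minus $2R$.

Repeat until one component remains. Each round adds $O(n)$ vertices and moves the existing ones by $O(R)$, so Lemma 6 remains applicable. We obtain a connected graph $G^*$ with at most $n^{1+\theta}$ vertices and with marks $y^*,z^*$ such that
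$$|z^*-y^*-nu|\le3\delta n,\qquad D_{G^*}(y^*,z^*)\ge(s-2k\delta)n,$$
$$w(G^*)\ge w(G)\exp\{-Cn(\operatorname{gap}(\Psi)+2k\delta)-o(n)\}.$$
Here $D_{G^*}$ is graph distance in $G^*$. By property 4, each $G^*$ arises from at most $n^{O(1)}$ marked graphs $G$.

For fixed $y^*,z^*$, the sum of the weights $w(G^*)$ is the probability that the cluster of $y^*$ is one of these graphs. On that event, one of the $R$ spheres about $y^*$ immediately preceding $z^*$ has at most $n^{2\theta}$ vertices. Close all edges touching the vertices of this sphere, except for one vertex lying on a geodesic to $z^*$. This produces a translate of $\mathcal A_{s-3k\delta,u'}(n)$, for some $u'\in n^{-1}\mathbb Z^d$ with $|u'-u|\le4\delta$.

There are polynomially many choices of $y^*,z^*,u'$. Lemma 3, the local uniformity in Theorem A and the continuity of $I$ finish the proof. ∎

## 5. Untangling two curves

**Lemma 8.** *Let $g_j:[0,s_j]\to\mathbb R^d$, $j=1,2$, be 1-Lipschitz, with $g_1$ running from $0$ to $y$ and $g_2$ from $x$ to $z$. For every $\varepsilon>0$ there is a finite family of routes $\Psi_i$ with pairwise disjoint traces such that*
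$$\sum_i s(\Psi_i)\ge s_1+s_2-\varepsilon,\qquad\sum_i\operatorname{gap}(\Psi_i)\le\varepsilon,\qquad\mu\Big(x-\sum_iu(\Psi_i)\Big)\ge\mu(y-z)-\varepsilon.$$
*The arcs of these routes are restrictions of $g_1,g_2$ to pairwise disjoint time intervals, possibly reversed.*

*Proof.* It suffices to obtain errors $O(\varepsilon)$, with constants depending on the curves. Regard $g_1,g_2$ as one map $g$ on the disjoint union $\mathbb T$ of their time intervals.

The linear forms $\ell$ with $|\ell|\le\mu$ and $\ell(y-z)\ge\mu(y-z)-\varepsilon$ form a set of positive measure. By Fubini's theorem we may choose one for which $\ell(g')\neq0$ almost everywhere on $\{g'\ne0\}$. Put $f=\ell\circ g$. We use the area formula
$$\int_A|f'|\,dt=\int_{\mathbb R}\#\big(A\cap f^{-1}(q)\big)\,dq.$$
It shows that $f'=0$ almost everywhere on the preimage of a null set. Hence the finite measure $\nu(Z)=\int_{f^{-1}(Z)}|g'|\,dt$ is absolutely continuous.

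*Regular levels.* Call $q\in f(\mathbb T)$ *regular* if

* $f^{-1}(q)$ is a finite set of interior points at which $g$ is differentiable and $f'\neq0$, and
* $g'(t)/f'(t)=g'(t')/f'(t')$ whenever $t,t'\in f^{-1}(q)$ and $g(t)=g(t')$.

The first condition holds for almost every $q$, by the area formula. For the second, note that a pair $(t,t')$ with $g(t)=g(t')$ and linearly independent derivatives is an isolated point of $\{(t,t'):g(t)=g(t')\}$. There are only countably many such pairs. So almost every level in $f(\mathbb T)$ is regular.

*Parity.* Let $\mathcal O\subset f(\mathbb T)$ be the set of levels that exceed an odd number of the four values $0,\ell(y),\ell(x),\ell(z)$. A regular level $q\in\mathcal O$ has an odd number of preimages, since $f-q$ changes sign at each of them. Every level strictly between $\ell(y)$ and $\ell(z)$, and not between $0$ and $\ell(x)$, belongs to $\mathcal O$. Thus
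$$\operatorname{Leb}(\mathcal O)\ge\ell(y-z)-|\ell(x)|.\tag{5}$$

*Routes in a thin slab.* Let $q$ be regular, with preimages $t_1,\dots,t_k$. For small $r>0$, put $Z=[q-r,q+r]$ and
$$T_i=\{t:|t-t_i|\le(1-\varepsilon)r/|f'(t_i)|\}.$$
Group the arcs $g|_{T_i}$ according to the point $g(t_i)$. In the group at a point $P$, all arcs have endpoints
$$P\pm(1-\varepsilon)r\,\omega+o(r),$$
where $\omega=g'(t_i)/f'(t_i)$ is common to the group and $\ell(\omega)=1$. Make each group into a route by traversing its arcs in alternating directions. By differentiability and compactness, the following hold for all sufficiently small $r$.

* (a) The $T_i$ are disjoint, $f(T_i)\subset\operatorname{int}Z$, and $\sum_i\operatorname{Leb}(T_i)\ge(1-2\varepsilon)\operatorname{Leb}(f^{-1}(Z))$.
* (b) The routes have disjoint traces, and their total gap is at most $\varepsilon\operatorname{Leb}(Z)$.
* (c) If $Z$ meets $\mathcal O$, then one of the routes satisfies $|\ell(u(\Psi))|\ge(1-2\varepsilon)\operatorname{Leb}(Z)$.

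To see (c), note that $Z$ avoids the four endpoint values. So $q\in\mathcal O$, the number $k$ is odd, and some group has odd size.

We also require $f^{-1}(q\pm r)$ to be finite, which holds for almost every $r$. By Vitali's covering theorem, finitely many disjoint intervals $Z$ of this kind cover $f(\mathbb T)$, up to a set whose Lebesgue measure and $\nu$-measure are both less than $\varepsilon$. Keep all their routes.

*The remainder.* The set $\mathbb T\setminus f^{-1}(\bigcup\operatorname{int}Z)$ is a finite disjoint union of closed intervals and points. Discard the points. The remaining arcs have total length less than $\varepsilon$. By (a), their images avoid the traces already constructed.

Group these arcs by the connected components of the union of their images. A component whose arcs have total length $l$ has a closed tour of length at most $2l$, obtained by attaching the arcs one at a time and traversing each twice. Order its arcs by the first visits of the tour to their starting points. This gives a route with gap at most $3l$. Add these routes to the family.

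The family now has disjoint traces, total gap $O(\varepsilon)$, and total duration at least $(1-2\varepsilon)(s_1+s_2)$. Reverse routes where necessary, so that all the numbers $\ell(u(\Psi_i))$ have a common sign, opposite to that of $\ell(x)$ if $\ell(x)\ne0$. By (c) and (5),
$$\mu\Big(x-\sum_iu(\Psi_i)\Big)\ge|\ell(x)|+\sum_i|\ell(u(\Psi_i))|\ge|\ell(x)|+(1-2\varepsilon)(\operatorname{Leb}(\mathcal O)-\varepsilon)\ge\mu(y-z)-O(\varepsilon).\qquad∎$$

## 6. The upper bound on the probability

Write $v=v_n$. Fix $K>\max(J(x,a),1)$ and $\eta\in(0,1)$. By (P1), choose $M>|x|+1$ so that $\mathbb P(Mn<D(0,v)<\infty)\le e^{-Kn}$. It suffices to estimate the probability of
$$U=\mathcal G\cap\{an<D(0,v)\le Mn\}.$$

**Reduction to two chains.** Work on $U$. We choose geodesics $\gamma_1$ from $0$ and $\gamma_2$ from $v$, of lengths $t_1\le\tau_0$ and $t_2\le\tau_v$, such that $t_1+t_2<D(0,v)$ and
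$$t_1+t_2+\mu\big(\gamma_1(t_1)-\gamma_2(t_2)\big)\ge(a-\eta)n.\tag{6}$$
If $\tau_0+\tau_v<D(0,v)$, take geodesics that realise the two escape times. Then (6) follows from Lemma 4. Otherwise, take the two end segments of a geodesic from $0$ to $v$, with $t_1\le\tau_0$, $t_2\le\tau_v$ and $t_1+t_2=D(0,v)-1$.

The intrinsic balls of radii $t_1$ and $t_2$ about $0$ and $v$ are disjoint. Apply Lemma 5 to both. An edge closed for one ball is not an edge of the chain produced in the other, so the two operations are compatible. By Lemma 3,
$$\mathbb P(U)\le e^{o(n)}\mathbb P(U'),$$
where $U'$ is the event that the clusters of $0$ and $v$ are distinct chains, whose geodesics start at these vertices and satisfy (6).

**A local estimate.** Let $\mathcal K$ be the set of pairs of 1-Lipschitz curves $g_j:[0,s_j]\to\mathbb R^d$ with $s_j\le M$, $g_1(0)=0$, $g_2(0)=x$, and
$$s_1+s_2+\mu(g_1(s_1)-g_2(s_2))\ge a-\eta.$$
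Extend each curve constantly after its final time. Measure the distance between two pairs by the maximum of the differences of durations and the uniform distances between the curves. Then $\mathcal K$ is compact. By the Arzelà–Ascoli theorem, the rescaled and interpolated pairs $(\gamma_j(n\,\cdot)/n)_{j=1,2}$ arising from $U'$ lie within $o(1)$ of $\mathcal K$.

Fix a pair in $\mathcal K$, and take the routes $\Psi_i$ given by Lemma 8 with $\varepsilon=\eta$. Suppose $U'$ occurs with rescaled geodesics within $\delta$ of this pair, where $\delta$ is small.

For each time interval $[t',t'']$ of $g_j$ used as an arc, close the first bridge on $\gamma_j$ after time $nt'$ and the last bridge before time $n(t''-\delta)$. These bridges lie within $O(n^{\theta/4})$ steps of the indicated times. The part of the chain between them becomes a separate cluster, and it lies within distance $n^{\theta/4}$ of the corresponding segment of $\gamma_j$. Thus closing $O(1)$ edges produces the event
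$$\bigcap_iE_{n,3\delta}(\Psi_i).$$

The traces are disjoint compact sets, so these events are independent when $\delta$ is small. Subadditivity of $I$, Lemma 8 and (2) give
$$\sum_iI(s(\Psi_i),u(\Psi_i))\ge I\Big(\sum_is(\Psi_i),\sum_iu(\Psi_i)\Big)\ge J(x,a-3\eta)\ge J(x,a)-C\eta.$$
The total gap is at most $\eta$. By Proposition 7 and Lemma 3, for small enough $\delta$ the part of $U'$ under consideration has probability at most $\exp\{-n(J(x,a)-C\eta)+o(n)\}$.

Finitely many such open neighbourhoods cover $\mathcal K$. For large $n$ they therefore cover all pairs arising from $U'$. Summing over them and letting $\eta\downarrow0$ gives
$$\limsup_{n\to\infty}\frac1n\log\mathbb P(an<D(0,v_n)<\infty)\le-J(x,a).$$

## 7. The lower bound on the probability

Fix $s>0$, $u\ne0$ and $\varepsilon>0$ with $s+\mu(x-u)-2\varepsilon>a$. Since $I$ is continuous, it suffices to prove the lower bound $e^{-nI(s,u)-o(n)}$.

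**Step 1: a supply of thin clusters.** Let $\mathcal H$ be the set of connected graphs $G\ni0$ that have at most $n^{1+\theta/2}$ vertices and contain a vertex $b=b(G)$ with $|b-nu|\le R$ and $D_G(0,b)\ge sn$. We claim that
$$\sum_{G\in\mathcal H}w(G)\ge e^{-nI(s,u)-o(n)}.\tag{7}$$

On $\mathcal A_{s,u}(n)$, close the edges from the cut-point $b$ to the next sphere. The cluster of $0$ becomes the intrinsic ball of radius $D(0,b)\ge sn$. By Lemma 3, the event that the cluster has this form, for some $b$ with $|b-nu|\le R$, has probability at least $e^{-nI(s,u)-o(n)}$.

Take $K>\max(I(s,u),1)$ and then $M$ large. By (P1), the same bound holds after intersecting with $\mathcal G$ and requiring $D(0,b)\le Mn$. The cluster then lies in $[-Mn,Mn]^d$, so $\tau_0=\infty$ by the second part of Lemma 4. Lemmas 5 and 3 give (7).

**Step 2: placing a cluster.** Let $m=\lfloor n/N\rfloor$, so that $R=o(m)$. Choose a signed coordinate vector $e$ with $v\cdot e<0$. Let $\Sigma$ be the segment from $0$ to $me$, and let $\Sigma'$ be the segment from $v$ to $v'=v-me$. Put $b'=me+\lfloor nu\rfloor$.

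Both $v'$ and $b'$ lie outside the box of points within distance $m$ of $\Sigma$. Join them outside this box by a lattice path $\Gamma$ of length $O(n)$.

For $G\in\mathcal H$, apply Lemma 6 with $b_1=0$ and $b_2=b(G)$. Translate $G',\mathcal P,\pi_1,\pi_2$ by $me+\zeta$, where $|\zeta|\le R$. Choose $\zeta$ so that $G'$ stays farther than $(C+1)h$ from $\Sigma\cup\Sigma'\cup\Gamma$, with $C$ as in property 3. This is possible because the number of forbidden values of $\zeta$ is
$$O(n^{1+\theta}\cdot n\cdot h^d)=O(n^{7/3+\theta})=o(R^d).$$

By properties 2 and 3, there are paths of length $O(R)$ from $me$ to $\pi_1$ and from $b'$ to $\pi_2$, each meeting $G'$ only at its last vertex. Prepend $\Sigma$ to the first and erase loops in both. This gives self-avoiding paths $W_1$ from $0$ to $\pi_1$ and $W_2$ from $b'$ to $\pi_2$.

Put $H=G'\cup W_1$, so that $w(H)\ge e^{-o(n)}w(G)$. Let $f=\{b'',\pi_2\}$ be the last edge of $W_2$. Every vertex of $W_1$ lies on $\Sigma$ or within $O(R)$ of $me$. Since $R=o(m)$ and $u\ne0$, the graph $H$ is disjoint from $\Sigma'$, from $W_2\setminus\{\pi_2\}$, and from the $h$-neighbourhood of $\Gamma$.

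**Step 3: completing the connection.** Define three events.

* $A_G$: the edges of $H$ and the edge $f$ are open, and all other edges touching $H$ are closed.
* $F_G$: the edges of $\Sigma'$ and of $W_2$ other than $f$ are open, and an open path within distance $h$ of $\Gamma$ joins $b'$ to $v'$.
* $L_G$: an open path that avoids $H$ and has length less than $(\mu(x-u)-\varepsilon)n$ joins $b''$ to $v$.

We have $\mathbb P(A_G)=w(H)\,p/(1-p)$, and $A_G$ is independent of the pair $(F_G,L_G)$.

With probability tending to one, all boxes meeting $\Gamma$ are good. Then an open path within $O(N)$ of $\Gamma$ joins the box of $b'$ to the box of $v'$. Require in addition that all edges in these two boxes, in $\Sigma'$, and in $W_2$ other than $f$ be open. The FKG inequality gives $\mathbb P(F_G)\ge\frac12p^{O(m)}=e^{-o(n)}$.

Since $(v-b'')/n\to x-u$, (P2) shows that $\mathbb P(L_G)$ is exponentially small, uniformly in $G$. If $x=u$, the event is empty. Hence $E_G=A_G\cap(F_G\setminus L_G)$ satisfies
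$$\mathbb P(E_G)\ge e^{-o(n)}w(G).$$
On $E_G$, the vertices $0$ and $v$ are connected, and $f$ is the only open edge leaving $H$. Therefore
$$\infty>D(0,v)\ge D_{G'}(\pi_1,\pi_2)+(\mu(x-u)-\varepsilon)n\ge sn-2R+(\mu(x-u)-\varepsilon)n>an.$$

**Step 4: summing.** A configuration in $E_G$, together with $f$, $\zeta$ and the label from Lemma 6, determines $G$. Indeed, closing $f$ reveals $H$ as the cluster of $0$, and removing the pendant path from $0$ to $\pi_1$ leaves $G'$. So each configuration belongs to at most $n^{O(1)}$ of the events $E_G$. By (7),
$$\mathbb P(an<D(0,v)<\infty)\ge n^{-O(1)}\sum_{G\in\mathcal H}\mathbb P(E_G)\ge e^{-nI(s,u)-o(n)}.$$
This completes the proof of Theorem 1. ∎

## 8. Proof of Corollary 2

Part 1 is Theorem 1 with $x=0$, $a=1$ and $v_n=v$. Together with (P1), it gives $\lambda>0$.

For a linear form $\ell$ with $|\ell|\le\mu$, put $\beta(\ell)=\inf\{I(s,u):s-\ell(u)\ge1\}$. The constraint $s+\mu(x-u)\ge a$ holds exactly when $s-\ell(u)\ge a-\ell(x)$ for some such $\ell$. By homogeneity, for $a>\mu(x)$,
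$$J(x,a)=\inf_{|\ell|\le\mu}\beta(\ell)\,(a-\ell(x)).$$
Taking $(x,a)=(0,1)$ shows that $\beta(\ell)\ge\lambda$, and clearly $\beta(\ell)\le I(1,0)$. So $J$ is an infimum of linear functions whose slopes in $a$ lie in $[\lambda,I(1,0)]$. Since $\sup_\ell\ell(x)=\mu(x)$, part 2 follows. Part 3 follows from Theorem 1 and the strict inequality $J(x,a')>J(x,a)$. ∎
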